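# The hierarchy of intersection bodies is ordered by divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open problem whether every convex $k$-intersection body is an $m$-intersection body when $k<m$, and more generally whether a normed space that embeds in $L_{-p}$ embeds in $L_{-q}$ for all $q>p$. We show that both answers are negative. In $\mathbb R^n$, every convex $k$-intersection body is an $m$-intersection body if and only if $k$ divides $m$ or $m\ge n-3$. We also determine all other inclusions between Koldobsky's and Zhang's classes, for convex bodies and for star bodies, in every dimension.

## 1. The problem and the results

All bodies are origin-symmetric. A star body $K\subset\mathbb R^n$ has a positive continuous radial function $\rho_K=\|\cdot\|_K^{-1}$ on $S=S^{n-1}$. Let $\mathcal K$ be the class of convex bodies. Lutwak's intersection bodies [Lu] have two standard generalizations.

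* For $0<p<n$, the space $(\mathbb R^n,\|\cdot\|_K)$ *embeds in $L_{-p}$* if $\|x\|_K^{-p}$ is a positive definite distribution. For an integer $p=k$, this characterizes Koldobsky's class $\mathcal I_k$ of *$k$-intersection bodies* [K1].
* The body $K$ belongs to Zhang's class $\mathcal{BP}_k$ [Z] if there is a finite positive measure $\mu$ on the Grassmannian $G(n,n-k)$ such that
$$\int_S\rho_K^k\,u=\int_{G(n,n-k)}\Big(\int_{S\cap E}u\Big)\,d\mu(E)\qquad\text{for all }u\in C(S).\tag{1}$$

### Previous results

We use the following known facts.

* **(F1)** $\mathcal{BP}_k\subset\mathcal I_k$ and $\mathcal{BP}_1=\mathcal I_1$. Every star body lies in $\mathcal{BP}_{n-1}$ [K1, M1].
* **(F2)** If $k\mid m$, then $\mathcal I_k\subset\mathcal I_m$ and $\mathcal{BP}_k\subset\mathcal{BP}_m$ [M1]. Likewise, embedding in $L_{-p}$ implies embedding in $L_{-q}$ when $q<n$ is a positive integer multiple of $p$ (see [Y]).
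* **(F3)** $\mathcal{BP}_k$ contains every *$k$-radial sum of ellipsoids*, meaning every $K$ with $\rho_K^k=\rho_{D_1}^k+\dots+\rho_{D_j}^k$ for ellipsoids $D_i$ [GZ, M1].
* **(F4)** Every $n$-dimensional normed space embeds in $L_{-q}$ for all positive $q\in[n-3,n)$ [K2, Corollary 4.9].
* **(F5)** $\mathcal K\subset\mathcal{BP}_m$ for $m\ge n-3$. This follows from [Z, Theorem 7] and the recent solution of the lower-dimensional Busemann–Petty problem by Lin, Liu and Xiong [LLX].

The preprint [LLX] is used only for the affirmative cases of Theorem 1 with target class $\mathcal{BP}_m$.

The conjecture that the classes $\mathcal I_k$ increase with $k$ is discussed by Schlieper [S]. Yaskin [Y] states the open problem as follows. Does embedding of an $n$-dimensional normed space in $L_{-p}$, for $0<p<n-3$, imply embedding in $L_{-q}$ for all $p<q<n$? In particular, is every $k$-intersection body an $m$-intersection body for $1<k<m<n-3$?

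The known counterexamples go in the opposite direction. Schlieper constructed a $4$-intersection body that is not a $2$-intersection body. Yaskin proved $\mathcal K\cap\mathcal I_k\not\subset\mathcal I_m$ for $m<k<n-3$. Kalton and Zymonopoulou [KZ] obtained the corresponding result for real exponents. To my knowledge, no counterexample with $k<m$, or with $p<q$, was known.

Koldobsky [K1] also asked whether $\mathcal I_k=\mathcal{BP}_k$. E. Milman [M2] found star bodies in $\mathcal I_k\setminus\mathcal{BP}_k$ for $2\le k\le n-2$. His theorem does not provide convex examples.

### New results

**Theorem 1.** *Let $1\le k,m\le n-1$.*

(a) *Each of the inclusions*
$$\mathcal K\cap\mathcal I_k\subset\mathcal I_m,\qquad \mathcal K\cap\mathcal{BP}_k\subset\mathcal{BP}_m,\qquad \mathcal K\cap\mathcal{BP}_k\subset\mathcal I_m$$
*holds if and only if $k\mid m$ or $m\ge n-3$.*

(b) *The inclusion $\mathcal K\cap\mathcal I_k\subset\mathcal{BP}_m$ holds if and only if $k=1$ or $m\ge n-3$.*

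(c) *If $\mathcal K$ is replaced by the class of all star bodies, then (a) and (b) hold with "$m\ge n-3$" replaced by "$m=n-1$".*

The new content is the "only if" direction: there are no inclusions beyond those given by (F1)–(F5). In particular, (b) gives convex bodies in $\mathcal I_k\setminus\mathcal{BP}_k$ for the whole possible range $2\le k\le n-4$.

One body can serve for all $m$ in (a), and it has an unexpected Busemann–Petty property.

**Theorem 2.** *Let $2\le k\le n-1$. There is a convex $k$-radial sum of ellipsoids $K\subset\mathbb R^n$, arbitrarily close to the Euclidean ball in $C^2$, such that for every $1\le m\le n-4$ the following are equivalent.*

1. *$k\mid m$.*
2. *$K\in\mathcal{BP}_m$.*
3. *Every $L\in\mathcal K$ with $\operatorname{vol}_{n-m}(K\cap E)\le\operatorname{vol}_{n-m}(L\cap E)$ for all $E\in G(n,n-m)$ satisfies $\operatorname{vol}_n(K)\le\operatorname{vol}_n(L)$.*
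4. *$K\in\mathcal I_m$.*

For example, there is a convex body in $\mathbb R^7$ for which volume comparison by $5$-dimensional sections is valid, while comparison by $4$-dimensional sections and by $6$-dimensional sections both fail.

**Theorem 3.** *Let $0<p,q<n$, with $q/p$ not an integer, and suppose that*
$$n>q+3+(1-p)_+\lfloor q/p\rfloor .$$
*Then some $n$-dimensional normed space embeds in $L_{-p}$ but not in $L_{-q}$.*

*Consequently, for $p\ge1$, embedding in $L_{-p}$ implies embedding in $L_{-q}$ for all $n$-dimensional normed spaces if and only if $q/p$ is an integer or $q\ge n-3$.*

When $p<1$ and $q>p$, I do not know whether this bound on the dimension is optimal.

### The method

A similar question arises in Dann's solution of the Busemann–Petty problem in complex hyperbolic space [D]. There, volume comparison is decided by whether positive definiteness survives the nonlinear substitution $\rho^2\mapsto\rho^2/(1-\rho^2)$. Her counterexamples use a rescaling that freezes the nonlinear factor, and perturbations with prescribed Fourier transform.

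We study the substitution $f\mapsto f^\alpha$, where $f=\|x\|^{-p}$ and $\alpha=q/p$. We rescale in one direction only, as Yaskin [Y] does when he perturbs the ball by a thin ellipsoid. The new step is an induction on the exponent: if $f^{\alpha-1}$ fails to be positive definite on a suitable subspace, then a small positive definite perturbation of $f$ has an $\alpha$-th power that is not positive definite. Lowering the exponent by differentiation is reminiscent of the work of FitzGerald and Horn on Hadamard powers [FH].

## 2. Conventions

For a Euclidean space $V$, let $\mathcal P(V)$ be the set of real even Schwartz functions $\Phi$ with $\widehat\Phi\ge0$. An even, locally integrable, tempered function $F$ is *positive definite on $V$* if $\int_VF\Phi\ge0$ for all $\Phi\in\mathcal P(V)$. The classes $\mathcal P$ contain the centered Gaussians. They are stable under tensor products and invertible linear substitutions.

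Let $\mathcal H_p$ be the space of real even functions that are smooth on $\mathbb R^n\setminus\{0\}$ and homogeneous of degree $-p$. Let $|h|_{C^\ell}$ be the maximum on $S$ of the absolute values of the derivatives of $h$ of order at most $\ell$.

A positive $f\in\mathcal H_p$ defines a star body by $\|x\|_K=f(x)^{-1/p}$. If $f$ is sufficiently close to $|x|^{-p}$ in $C^2$, then $K$ is convex. Indeed, the Hessian of $f^{-1/p}$ at $\theta\in S$ annihilates $\theta$ and is positive definite on $\theta^\perp$.

We use two standard facts.

* If $Q$ is a positive definite quadratic form and $0<p<n$, then $Q^{-p/2}$ is positive definite on $\mathbb R^n$.
* If $F$ is positive, even, smooth off the origin and homogeneous of degree $-q$ on $\mathbb R^d$, with $0<q<d$, then $\widehat F$ is a homogeneous function, continuous off the origin [K2, Lemma 3.16]. In particular,
$$|\widehat F(\xi)|\le C|\xi|^{q-d}.\tag{2}$$

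Finally, for $1\le m<n$ and a Schwartz function $\Phi$ on $\mathbb R^n$, put
$$u_\Phi(\theta)=\int_0^\infty r^{n-m-1}\Phi(r\theta)\,dr .$$
This is a smooth function on $S$. For $E\in G(n,n-m)$, polar coordinates give
$$\int_E\Phi=\int_{S\cap E}u_\Phi,\qquad \int_{\mathbb R^n}\|x\|_K^{-m}\Phi(x)\,dx=\int_S\rho_K^m\,u_\Phi.\tag{3}$$

## 3. Linearizing the power

Throughout Sections 3 and 4, fix

* numbers $0<p<n$ and $q>0$, and put $\alpha=q/p$;
* a subspace $V\subset\mathbb R^n$ of dimension $d>q+1$ and a unit vector $e\in V$;
* a positive function $f\in\mathcal H_p$.

Let $P$ be the orthogonal projection of $\mathbb R^n$ onto $e^\perp$, and let $W=V\cap e^\perp$. Write points of $V$ as $(y,t)=y+te$ with $y\in W$, and denote the dual variables by $(\zeta,\tau)$. Put
$$g(y)=f(y)^{\alpha-1},\qquad y\in W\setminus\{0\}.$$
Then $c|y|^{p-q}\le g(y)\le C|y|^{p-q}$ with $c>0$.

For $H\in\mathcal H_p$, not necessarily positive, define $G_H$ on $V$ by $G_H(y,t)=g(y)H(y,t)$. It satisfies
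$$|G_H(y,t)|\le C|y|^{p-q}(|y|^2+t^2)^{-p/2}\le C|y|^{-q}.\tag{4}$$
Since $q<d-1=\dim W$, the function $|y|^{-q}$ is integrable against every Schwartz function on $V$.

For $0<\delta\le1$, let $T_\delta x=Px+\delta^{-1}\langle x,e\rangle e$.

**Lemma 4.** *Let $0<\beta<d-1-q$, let $H\in\mathcal H_p$, and put $f_\delta=f+\delta^\beta H\circ T_\delta$.*

(i) *For each integer $\ell\ge0$, we have $|f_\delta-f|_{C^\ell}=O(\delta^{\beta-\ell})$. In particular, $f_\delta>0$ for small $\delta$.*

(ii) *Let $\Phi$ be a real even Schwartz function on $V$ whose Fourier transform vanishes on a slab $\{|\tau|<\tau_0\}$. Then*
$$\lim_{\delta\to0}\delta^{-\beta-1}\int_Vf_\delta^\alpha\cdot(\Phi\circ T_\delta)=\alpha\int_VG_H\Phi .$$

(iii) *If $G_H$ is not positive definite on $V$, then $f_\delta^\alpha|_V$ is not positive definite for all small $\delta$.*

*Proof.* (i) For $\theta\in S$ we have $|T_\delta\theta|\ge1$. A derivative of order $j$ of $H\circ T_\delta$ at $\theta$ is therefore bounded by $C\delta^{-j}|T_\delta\theta|^{-p-j}\le C\delta^{-j}$.

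(ii) The substitution $x=(y,\delta t)$ gives
$$\delta^{-\beta-1}\int_Vf_\delta^\alpha\cdot(\Phi\circ T_\delta)=\delta^{-\beta}\int_Vf(y,\delta t)^\alpha\,\Phi(y,t)\,dy\,dt+\int_VR_\delta\Phi,\tag{5}$$
where
$$R_\delta(y,t)=\delta^{-\beta}\Big[\big(f(y,\delta t)+\delta^\beta H(y,t)\big)^\alpha-f(y,\delta t)^\alpha\Big].$$

Let $F=f^\alpha|_V$, which is homogeneous of degree $-q$. The Fourier transform of $F(y,\delta t)$ is $\delta^{-1}\widehat F(\zeta,\tau/\delta)$. By (2), on the support of $\widehat\Phi$ it is bounded by
$$C\delta^{-1}(\tau_0/\delta)^{q-d}=C'\delta^{d-1-q}.$$
Hence the first term on the right of (5) is $O(\delta^{d-1-q-\beta})$, and tends to $0$.

For the second term, $R_\delta(y,t)\to\alpha G_H(y,t)$ whenever $y\ne0$. Since $|(y,\delta t)|\le|(y,t)|$, we have $|H(y,t)|\le Cf(y,\delta t)$ uniformly in $\delta$. For small $\delta$, the mean value theorem then gives
$$|R_\delta(y,t)|\le Cf(y,\delta t)^\alpha\le C|y|^{-q}.$$
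Dominated convergence proves (ii).

(iii) Choose $\Psi\in\mathcal P(V)$ with $\int G_H\Psi<0$. Let $\chi\in C_c^\infty(\mathbb R)$ be even, with $0\le\chi\le1$ and $\chi=1$ near $0$, and define $\kappa$ by $\widehat\kappa=\chi$. Put
$$\Psi_\lambda(y,t)=\int_{\mathbb R}\Psi(y,t-\lambda s)\kappa(s)\,ds .$$
Then $\widehat{\Psi_\lambda}=\chi(\lambda\tau)\widehat\Psi$. By (4) and dominated convergence,
$$\int_VG_H\Psi_\lambda=\int_V\int_{\mathbb R}G_H(y,t+\lambda s)\Psi(y,t)\kappa(s)\,ds\,dy\,dt\longrightarrow0\quad\text{as }\lambda\to\infty .$$

For large $\lambda$, the function $\Phi=\Psi-\Psi_\lambda$ therefore satisfies $\int G_H\Phi<0$. It lies in $\mathcal P(V)$ and satisfies the hypothesis of (ii). Since $\Phi\circ T_\delta\in\mathcal P(V)$, part (ii) gives the claim. ∎

## 4. Three choices of the perturbation

The first choice starts the induction.

**Lemma 5.** *If $q<p$, there is a positive definite quadratic form $Q$ on $\mathbb R^n$ such that $G_H$ is not positive definite on $V$ for $H=Q^{-p/2}$.*

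*Proof.* Here $g$ extends continuously by $g(0)=0$. Fix a unit vector $v\in W$ and write $x=sv+w$ with $w\perp v$. For $0<\eta\le1$, let $Q_\eta(x)=\eta^2s^2+|w|^2$, and put
$$M_\eta(s)=\int_{V\cap v^\perp}g(sv+Pw)\,(\eta^2s^2+|w|^2)^{-p/2}e^{-|w|^2}\,dw .$$
The integrand is at most $C\eta^{-p}|w|^{-q}e^{-|w|^2}$, which is integrable because $q<d-1$. So $M_\eta$ is bounded and continuous. It is also even, and $M_\eta(0)$ does not depend on $\eta$.

Suppose that $G_H$ is positive definite for $H=Q_\eta^{-p/2}$. Testing against $\psi(s)e^{-|w|^2}$ with $\psi\in\mathcal P(\mathbb R)$ shows that $M_\eta$ is positive definite. Hence $M_\eta(s)\le M_\eta(0)$ for all $s$.

On the other hand, $Pw\perp v$, so $g(sv+Pw)\ge c|s|^{p-q}$. Therefore
$$M_\eta(1/\eta)\ge c\,\eta^{q-p}\int_{V\cap v^\perp}(1+|w|^2)^{-p/2}e^{-|w|^2}\,dw .$$
The right side tends to infinity as $\eta\to0$. This is a contradiction for small $\eta$. ∎

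The second choice gives the inductive step within radial sums of ellipsoids.

**Lemma 6.** *Let $p=k$ be an integer and let $q>k$. Suppose that $Z\subset W$ is a subspace of dimension $d-k$ on which $g$ is not positive definite. Then there is a positive definite quadratic form $Q$ on $\mathbb R^n$ such that $G_H$ is not positive definite on $V$ for $H=Q^{-k/2}$.*

*Proof.* Choose $\psi\in\mathcal P(Z)$ with $\int_Zg\psi<0$. Let $Y=V\cap Z^\perp$, so $\dim Y=k$. For $z\in Z$ and $w\in Z^\perp$, put $Q_\eta(z+w)=\eta^2|z|^2+|w|^2$, where $0<\eta\le1/2$.

For $H=Q_\eta^{-k/2}$, the integral of $G_H$ against $\psi(z)e^{-|w|^2}\in\mathcal P(V)$ is
$$I_\eta=\int_Z\psi(z)\int_Yg(z+Pw)\,(\eta^2|z|^2+|w|^2)^{-k/2}e^{-|w|^2}\,dw\,dz .$$
Polar coordinates in $Y$ give, uniformly in $a>0$,
$$\int_Y(a^2+|w|^2)^{-k/2}e^{-|w|^2}\,dw=|S^{k-1}|\log^+(1/a)+O(1).$$
The part of this integral outside any fixed neighborhood of $0$ stays bounded as $a\to0$.

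Fix $z\ne0$. Since $Pw\perp z$, the function $w\mapsto g(z+Pw)$ is continuous and bounded by $C|z|^{k-q}$. Thus the inner integral in $I_\eta$, divided by $\log(1/\eta)$, tends to $|S^{k-1}|g(z)$. This quotient is bounded by
$$C|z|^{k-q}\big(1+\big|\log|z|\big|\big),$$
which is integrable against $|\psi|$ because $q-k<\dim Z$. It follows that
$$\lim_{\eta\to0}\frac{I_\eta}{\log(1/\eta)}=|S^{k-1}|\int_Zg\psi<0 .$$
So $Q=Q_\eta$ works for small $\eta$. ∎

The third choice works for every real $p$. Fix a nonzero $\varphi\in\mathcal P(\mathbb R)$ with $\widehat\varphi$ supported in $\{1\le|\tau|\le2\}$. For $\varepsilon>0$, define
$$H_\varepsilon(x)=\int_0^\infty r^{p-1}B_\varepsilon(rx)\,dr,\qquad B_\varepsilon(x)=e^{-\varepsilon|Px|^2}\varphi(\langle x,e\rangle).$$

**Lemma 7.** *The function $H_\varepsilon$ belongs to $\mathcal H_p$ and is positive definite on $\mathbb R^n$. There is $c_0>0$ such that, for every Schwartz function $\psi$ on $W$,*
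$$\lim_{\varepsilon\to0}\int_VG_{H_\varepsilon}(y,t)\,\psi(y)\varphi(t)\,dy\,dt=c_0\int_Wg\psi.\tag{6}$$
*In particular, if $g$ is not positive definite on $W$, then $G_{H_\varepsilon}$ is not positive definite on $V$ for small $\varepsilon$.*

*Proof.* Since $B_\varepsilon\in\mathcal P(\mathbb R^n)$, the function $H_\varepsilon$ is even, homogeneous of degree $-p$, and smooth off the origin. Also
$$\int_0^\infty r^{p-1}|B_\varepsilon(rx)|\,dr\le C_\varepsilon|x|^{-p},$$
and $p<n$. Each $B_\varepsilon(r\,\cdot)$ is positive definite, so Fubini's theorem shows that $H_\varepsilon$ is positive definite.

For $y\neq0$,
$$\int_{\mathbb R}H_\varepsilon(y,t)\varphi(t)\,dt=\int_0^\infty r^{p-1}e^{-\varepsilon r^2|y|^2}a(r)\,dr,\tag{7}$$
where
$$a(r)=\int_{\mathbb R}\varphi(rt)\varphi(t)\,dt=\frac1{2\pi r}\int_{\mathbb R}\widehat\varphi(\tau/r)\widehat\varphi(\tau)\,d\tau .$$
The function $a$ is continuous and nonnegative, vanishes outside $[1/2,2]$, and has $a(1)>0$. As $\varepsilon\to0$, the quantity (7) therefore increases to $c_0=\int_0^\infty r^{p-1}a(r)\,dr\in(0,\infty)$.

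Since $q-p<d-1$, the product $g\psi$ is integrable on $W$, and (6) follows by dominated convergence. For the last assertion, take $\psi\in\mathcal P(W)$ with $\int_Wg\psi<0$. ∎

## 5. The induction

Consider two families of positive functions in $\mathcal H_p$.

* **(A)** For an integer $p=k$, the family $\mathcal E_k$ of nonempty finite sums $\sum_iQ_i^{-k/2}$, where the $Q_i$ are positive definite quadratic forms. These functions correspond to the $k$-radial sums of ellipsoids.
* **(B)** For real $0<p<n$, the family $\mathcal D_p$ of all positive $f\in\mathcal H_p$ that are positive definite on $\mathbb R^n$.

Both contain $|x|^{-p}$.

**Proposition 8.** *Let $\mathcal C$ be either family, and let $\ell\ge0$ be an integer. Let $q>0$ with $q/p$ not an integer. Let $V\subset\mathbb R^n$ be a subspace whose dimension $d$ satisfies*
$$\sigma(d,q):=d-1-q-(1-p)_+\lfloor q/p\rfloor>\ell .$$
*Then the set of $f\in\mathcal C$ for which $f^{q/p}|_V$ is not positive definite is open and dense in $\mathcal C$ for the $C^\ell$ norm.*

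*Proof.* For fixed $\Phi\in\mathcal P(V)$, the integral $\int_Vf^{q/p}\Phi$ depends continuously on $f$ in the $C^0$ norm. This proves openness.

We prove density by induction on $\lfloor q/p\rfloor$, for all subspaces $V$ at once. Let $U\subset\mathcal C$ be nonempty and open. We first find $f\in U$, a unit vector $e\in V$, and a positive definite $H\in\mathcal H_p$ such that $G_H$ is not positive definite on $V$. In case (A), $H$ will have the form $Q^{-k/2}$.

*Base case: $q<p$.* Take any $f\in U$ and any $e$, and apply Lemma 5.

*Inductive step for (A): $q>k$.* Choose $Z\subset V$ of dimension $d-k$ and a unit vector $e\in V\cap Z^\perp$. We have $\sigma(d-k,q-k)=\sigma(d,q)>\ell$. By induction there is $f\in U$ such that
$$f^{(q-k)/k}|_Z=f^{\alpha-1}|_Z$$
is not positive definite. Lemma 6 supplies $H$.

*Inductive step for (B): $q>p$.* Choose any unit vector $e\in V$, and let $W=V\cap e^\perp$. We have
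$$\sigma(d-1,q-p)=\sigma(d,q)+(p-1)+(1-p)_+\ge\sigma(d,q)>\ell .$$
By induction there is $f\in U$ such that $f^{\alpha-1}|_W$ is not positive definite. Lemma 7 supplies $H$.

In each case, choose $\beta$ with $\ell<\beta<d-1-q$, and put $f_\delta=f+\delta^\beta H\circ T_\delta$.

In case (A), $f_\delta\in\mathcal E_k$. In case (B), $f_\delta$ is positive definite, and it is positive for small $\delta$, so $f_\delta\in\mathcal D_p$. By Lemma 4(i), $f_\delta\in U$ for small $\delta$. By Lemma 4(iii), $f_\delta^{q/p}|_V$ is not positive definite for small $\delta$. ∎

In case (A), each step adds one ellipsoid. Starting from the ball, $\lfloor m/k\rfloor+2$ ellipsoids therefore suffice for a given exponent $q=m$. In particular, some convex $2$-radial sum of three ellipsoids in $\mathbb R^7$ is not a $3$-intersection body.

**Proof of Theorem 3.** The hypothesis says that $\sigma(n,q)>2$. Apply Proposition 8 with $\mathcal C=\mathcal D_p$, $V=\mathbb R^n$ and $\ell=2$. We obtain $f\in\mathcal D_p$, arbitrarily close to $|x|^{-p}$ in $C^2$, such that $f^{q/p}$ is not positive definite. Then $f^{-1/p}$ is the required norm. The final assertion follows from this together with (F2) and (F4). ∎

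**Proof of Theorem 2.** For $m\le n-4$ we have $\sigma(n,m)=n-1-m\ge3$. Apply Proposition 8 with $\mathcal C=\mathcal E_k$, $V=\mathbb R^n$ and $\ell=2$ to each $q=m\le n-4$ that is not divisible by $k$.

A finite intersection of open dense sets is dense. So there is $f\in\mathcal E_k$, arbitrarily close to $|x|^{-k}$ in $C^2$, such that none of these powers $f^{m/k}$ is positive definite. Let $K$ be the convex body with $\|x\|_K^{-k}=f(x)$.

The implication 4 ⇒ 1 holds by construction, and 1 ⇒ 2 follows from (F2) and (F3). The other two implications are the classical comparison and perturbation arguments (see [Lu, Z, D]).

*2 ⇒ 3.* The section inequalities say that $\int_{S\cap E}\rho_K^{n-m}\le\int_{S\cap E}\rho_L^{n-m}$ for all $E$. By (1) and Hölder's inequality,
$$\int_S\rho_K^n\le\int_S\rho_K^m\rho_L^{n-m}\le\Big(\int_S\rho_K^n\Big)^{m/n}\Big(\int_S\rho_L^n\Big)^{1-m/n}.$$
Hence $\operatorname{vol}_n(K)\le\operatorname{vol}_n(L)$.

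*3 ⇒ 4.* Suppose that $K\notin\mathcal I_m$, and choose $\Phi\in\mathcal P(\mathbb R^n)$ with $\int\|x\|_K^{-m}\Phi<0$. For every $E\in G(n,n-m)$,
$$\int_E\Phi=(2\pi)^{-m}\int_{E^\perp}\widehat\Phi\ge0 .$$
Define $L_\varepsilon$ by $\rho_{L_\varepsilon}^{n-m}=\rho_K^{n-m}+\varepsilon u_\Phi$. For small $\varepsilon>0$ it is still $C^2$-close to the ball, hence convex. By (3), each of its $(n-m)$-dimensional central sections has at least the volume of the corresponding section of $K$. Again by (3),
$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\operatorname{vol}_n(L_\varepsilon)=\frac1{n-m}\int_S\rho_K^m\,u_\Phi<0 .$$
So statement 3 fails. ∎

## 6. Koldobsky's classes against Zhang's classes

Lemma 4(ii) does not require $\widehat\Phi\ge0$. This lets us separate $\mathcal I_k$ from $\mathcal{BP}_m$ even when $k\mid m$.

**Proposition 9.** *Let $2\le k\le n-1$ and $m\ge1$, and let $\ell\ge0$ be an integer with $n-1-m>\ell$. Then there are smooth bodies of revolution in $\mathcal I_k\setminus\mathcal{BP}_m$ arbitrarily close to the Euclidean ball in $C^\ell$.*

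*Proof.* Use the setting of Section 3 with $V=\mathbb R^n$, $p=k$, $q=m$ and $f(x)=|x|^{-k}$. Then $g(y)=|y|^{k-m}$ on $W=e^\perp$. Put $N=n-m$ and
$$\psi(y)=(N-|y|^2)e^{-|y|^2/2},\qquad\Phi(y,t)=\psi(y)\varphi(t),$$
with $\varphi$ as in Lemma 7. The transform $\widehat\Phi$ vanishes for $|\tau|<1$.

*Step 1: $\int_E\Phi\ge0$ for every $E\in G(n,N)$.*

If $e\in E$, the integral is zero because $\int\varphi=0$. Otherwise $E=\{(z,\langle b,z\rangle):z\in Z\}$, where $Z\subset W$ has dimension $N$ and $b\in Z$.

On $Z$ we have $\psi=-\Delta_Ze^{-|z|^2/2}$, so the Fourier transform of $\psi|_Z$ is nonnegative. Fourier inversion for $\varphi$ gives
$$\int_E\Phi=\frac{\sqrt{1+|b|^2}}{2\pi}\int_{\mathbb R}\widehat\varphi(\tau)\,\widehat{\psi|_Z}(\tau b)\,d\tau\ge0 .$$

The function $\Phi\circ T_\delta$ then has the same property. By (1) and (3),
$$\int_{\mathbb R^n}\|x\|_K^{-m}\,\Phi(T_\delta x)\,dx\ge0\qquad\text{for every }K\in\mathcal{BP}_m.\tag{8}$$

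*Step 2: a $k$-intersection body that violates (8).*

Polar coordinates in $W$ and integration by parts give
$$\int_Wg\psi=|S^{n-2}|\int_0^\infty r^{N+k-2}(N-r^2)e^{-r^2/2}\,dr=(1-k)\,|S^{n-2}|\int_0^\infty r^{N+k-2}e^{-r^2/2}\,dr .$$
This is negative because $k\ge2$. By (6), we may fix $\varepsilon>0$ with $\int G_{H_\varepsilon}\Phi<0$.

Choose $\ell<\beta<n-1-m$, and define $K_\delta$ by
$$\|x\|_{K_\delta}^{-k}=|x|^{-k}+\delta^\beta H_\varepsilon(T_\delta x).$$
By Lemma 4(i), for small $\delta$ this is a smooth star body, and it tends to the ball in $C^\ell$. It is a body of revolution about $e$. It belongs to $\mathcal I_k$ because both summands are positive definite. By Lemma 4(ii), it violates (8) for small $\delta$. Hence $K_\delta\notin\mathcal{BP}_m$. ∎

**Proof of Theorem 1.** All the asserted inclusions follow from (F1), (F2), (F4) and (F5). It remains to show that the others fail.

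(a) If $k\nmid m$ and $m\le n-4$, Theorem 2 gives a convex body in $\mathcal{BP}_k\setminus\mathcal I_m$. By (F1), this body violates all three inclusions.

(b) If $k\ge2$ and $m\le n-4$, Proposition 9 with $\ell=2$ gives a convex body in $\mathcal I_k\setminus\mathcal{BP}_m$.

(c) Let $m\le n-2$, so that $n-1-m>0$. If $k\nmid m$, Proposition 8 for $\mathcal E_k$ with $\ell=0$ gives a star body in $\mathcal{BP}_k\setminus\mathcal I_m$. If $k\ge2$, Proposition 9 with $\ell=0$ gives a star body in $\mathcal I_k\setminus\mathcal{BP}_m$. ∎
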